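\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\load}{\mathrm{load}}
\newcommand{\sd}{\mathbin{\triangle}}
\newcommand{\err}{\mathcal{E}}
\newcommand{\tee}{\mathcal{T}}

\title{Vertex-Connectivity $k$-Route Cuts via Host Forests}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the $k$-route cut problem we must delete a cheap set of edges from an undirected graph so that each of $r$ given pairs is left with fewer than $k$ disjoint paths. The case $k=1$ is minimum multicut. For vertex-disjoint paths, polylogarithmic approximations have been known for $k=2$ since 2008. For $k\ge3$, the best general result [Chuzhoy--Makarychev--Vijayaraghavan--Zhou SODA '12] doubles the threshold $k$, and its ratio grows linearly with the number of pairs that share a terminal.

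We remove both losses, for every fixed $k$:
\begin{itemize}
\item We give a randomized $O(k^8\log^3 n\log\log n\log^3 r)$-approximation for vertex-connectivity $k$-route cut with arbitrary edge costs. It meets the threshold exactly and runs in time $n^{O(k^2)}$.
\item We obtain a $k^{O(1)}\log^{O(1)}n$ competitive ratio when the pairs arrive online.
\end{itemize}
Our approach resembles the hosting method that Bodwin, Dinitz, Koranteng, and Wang developed for light fault tolerant spanners. We use host forests to price the change from one small separator to another, which turns the cut problem into a group Steiner problem on separators.
\end{abstract}

\section{Introduction}

We study a fault tolerant version of \emph{minimum multicut}. In the classical problem we are given a graph with edge costs and $r$ pairs of vertices, and we look for the cheapest set of edges whose deletion disconnects every pair. Its approximability rests on the following theorem.

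\begin{theorem}[\cite{GVY96}]
Minimum multicut has a polynomial time $O(\log r)$-approximation.
\end{theorem}

\subsection{Fault Tolerance}

A network that must survive $k-1$ failures is already inadequate when some pair has fewer than $k$ disjoint paths. Asking how cheaply this can be made to happen leads to \emph{$k$-route cuts}, the cut counterpart of Kishimoto's multi-route flows~\cite{Kis96}.

\begin{definition}[Vertex-Connectivity $k$-Route Cut]
The input is a simple undirected $n$-node graph $G=(V,E)$ with nonnegative edge costs $c$, pairs $(s_1,t_1),\dots,(s_r,t_r)$, and an integer $k\ge1$. A set $X\subseteq E$ is \emph{feasible} if every pair has fewer than $k$ internally vertex-disjoint paths in $G\setminus X$. We write $\OPT$ for the least cost of a feasible set.
\end{definition}

For $k=2$, Chekuri and Khanna~\cite{CK08} gave an $O(\log^2n\log r)$-approximation. The ratio was improved to $O(\log^2r)$ by Barman and Chawla~\cite{BC10} and to $O(\log^{1.5}r)$ by Chuzhoy, Makarychev, Vijayaraghavan, and Zhou~\cite{CMVZ12}. More has been published on the variant with edge-disjoint paths~\cite{KS12,KS13,CMVZ12,GSS15}, which is a special case of the vertex problem~\cite{CMVZ12}. For the vertex problem with larger $k$, the state of the art is a bicriteria guarantee.

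\begin{theorem}[\cite{CMVZ12}]\label{thm:prior}
Suppose that each vertex belongs to at most $d$ pairs. In time $n^{O(k)}$ one can find a set of cost $O(dk\log^{2.5}r\log\log r)\cdot\OPT$ whose deletion leaves every pair with fewer than $2k$ internally vertex-disjoint paths.
\end{theorem}

The same paper shows that, for some $\varepsilon>0$ and every sufficiently large constant $k$, a $k^\varepsilon$-approximation is NP-hard. This leaves room for a polylogarithmic ratio at each fixed $k$. To our knowledge, however, no published algorithm for any $k\ge3$ achieves a subpolynomial ratio while respecting the threshold.

\subsection{Main Result: Meeting the Threshold Exactly}

\subsubsection{A First Attempt: One Separator at a Time}

For fixed $k$, it is natural to guess $k-1$ separator vertices, find a sparse cut in the remaining graph, delete that cut, and repeat. This fails because many different separators may rely on the same deleted edges.

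For example, let $k=2$ and take a cycle $x_1,\dots,x_{r+2}$. The edge $x_{r+2}x_1$ costs $2$ and the other cycle edges are prohibitively expensive. For $1\le i\le r$, add a vertex $s_i$, joined to $x_i$ by a prohibitively expensive edge and to $x_{i+1}$ by an edge of cost $1$. The pairs are $(s_i,x_{i+2})$. Deleting $x_{r+2}x_1$ handles all of them, with separator $x_{i+1}$ for pair $i$. Yet each single separator sees this edge as helping only one pair. The greedy rule therefore buys all $r$ unit edges.

\subsubsection{A Second Attempt: Walking Between Separators}

In the example, we ought to pay for the shared edge once and then slide the separator along the cycle for free. This suggests a graph whose nodes are separators, where a step costs only the \emph{new} deletions that it needs.

The obstacle is that a separator alone does not determine this cost. We must also know which side each of its neighbors lies on. A separator vertex can have large degree, so there are exponentially many possibilities.

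\subsubsection{The Solution: Walking Inside Host Forests}

We show that $n^{O(k)}$ of these possibilities suffice, provided that the walk may permanently set aside separator vertices that stay in place for a long time. Each step is priced in a \emph{host forest} that avoids those vertices.

\begin{theorem}[Main Result]\label{thm:main}
There is a randomized algorithm for vertex-connectivity $k$-route cut that runs in time $n^{O(k^2)}$, always outputs a feasible set, and has expected cost
$$O\left(k^8\log^3 n\,\log\log n\,\log^3 r\right)\cdot\OPT.$$
\end{theorem}

Here and below we assume $r\ge2$, and running times omit a polynomial in the bit length of the costs. For every fixed $k$, Theorem~\ref{thm:main} is a polylogarithmic approximation in polynomial time. Compared to Theorem~\ref{thm:prior}, it has no violation of the threshold and no dependence on $d$. It does have more logarithmic factors and a larger exponent in the running time.

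\subsection{Online Algorithms}

The hosts and the graph of separators are built without looking at the pairs, so the method also works online.

\begin{corollary}\label{cor:online}
Suppose that $G$, $c$, and $k$ are known in advance, the pairs arrive online from an oblivious adversary, and deletions are irrevocable. There is a randomized $k^{O(1)}\log^{O(1)}n$-competitive algorithm for vertex-connectivity $k$-route cut.
\end{corollary}

\subsection{Paper Outline}

Section~\ref{sec:overview} explains the approach and the origins of its ingredients. Section~\ref{sec:alg} gives the algorithm and proves that its output is feasible. Section~\ref{sec:cost} bounds its cost, and Section~\ref{sec:future} lists open problems.

\section{Technical Overview}\label{sec:overview}

\paragraph{Hosting.}
Bodwin, Dinitz, Koranteng, and Wang~\cite{BDKW25} bound the weight of a fault tolerant spanner in three steps. They pack trees with small overlap. They assign each spanner edge to a \emph{host} tree that avoids its fault set. Finally, they subsample so that no edge survives together with its faults. What remains in each host is a fault-free problem.

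Our construction for cuts resembles this scheme, with a different packing. Theirs comes from doubling edges and applying the Eulerian Steiner forest theorem of Chekuri and Shepherd~\cite{CS09}. It loses a factor of two in connectivity and concerns edge faults, so we do not use it. Instead we give every small vertex set $U$ its own host, a spanning forest of $G-U$ drawn from a R\"acke packing~\cite{Rac08,AF09}. This host avoids $U$ exactly. It avoids any cheap set of edges approximately, in the sense that we can afford the whole fundamental cut of each host edge in the set. The latter device is the cut analog of the backbone trees of Gupta, Krishnaswamy, and Ravi~\cite{GKR12}.

\paragraph{Chains.}
The separators of an optimal solution may cross one another. We untangle them by sampling terminals at rate $1/k$, so that a pair often survives while its separator does not. This form of subsampling is due to Chuzhoy and Khanna~\cite{CK12}. Uncrossing then gives a laminar family, as in~\cite{CMVZ12}, and a heavy path decomposition~\cite{ST83} breaks the family into \emph{chains} of nested separations. Along a chain, each deleted edge starts being needed once and stops being needed once. Thus the total change in the set of needed edges is small.

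\paragraph{Guessing the Sides of a Separator.}
Consider a separator $C$ in a chain, together with an earlier and a later separator that are both disjoint from it. We compute a minimum cut in $G-C$ between these two witnesses, and use it to assign sides to the neighbors of $C$. We cannot afford to delete this cut, and it may differ greatly from the optimal separation. However, an exchange argument shows that \emph{between the witnesses} the discrepancy can be repaired cheaply. The repair is paid for by the change in needed edges over that part of the chain (Lemma~\ref{lem:repair}). Since $C$ has no other neighbors after the optimal deletions, this is enough.

\paragraph{Long-Lived Vertices.}
If a vertex stays in the separator for a long time, then disjoint witnesses are far apart, and the same changes would be charged too often. We move such a vertex into $U$ and stop tracking its edges. Sides that we have forgotten cannot be recovered, so $U$ can only grow, and the walk branches into a tree. Lemma~\ref{lem:overlap} arranges this tree so that every part of the chain is charged only $k^{O(1)}$ times. The resulting group Steiner instance is directed, but each path in it uses fewer than $k$ one-way arcs. This lets us unfold it into a tree of size $n^{O(k^2)}$.

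\section{Construction of $k$-Route Cuts}\label{sec:alg}

Write $f=k-1$. We begin by deleting all edges of cost zero. We then subdivide every edge once, giving both halves the original cost. Solutions transfer in both directions without increasing cost, $n$ grows only polynomially, and the original vertices become pairwise nonadjacent. By Menger's theorem, $X$ is now feasible if and only if each pair $(s,t)$ has a set $C\subseteq V\setminus\{s,t\}$ with $|C|\le f$ that meets every $s$--$t$ path in $G\setminus X$. We discard the pairs for which this already holds with $X=\emptyset$. Consequently,
\begin{equation}\label{eq:connected}
\text{if $(s,t)$ is a pair, $|U|\le f$, and $s,t\notin U$, then $s$ and $t$ are connected in $G-U$.}
\end{equation}

We say that a vertex set \emph{splits} a pair if it contains exactly one of its two vertices. For disjoint vertex sets $A,B$, let $E(A,B)$ be the set of edges of $G$ between them. For $Z\subseteq V\setminus U$, let $\delta_U(Z)$ be the set of edges of $G-U$ with exactly one endpoint in $Z$. We will often use the identity $\delta_U(Z\sd Z')=\delta_U(Z)\sd\delta_U(Z')$.

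\subsection{The Host Forest Framework}

The \emph{load} of an edge of a spanning tree is the cost of its fundamental cut. Edges outside the tree have load zero. The next theorem combines R\"acke's equivalence between stretch and congestion, in the spanning tree form given by Andersen and Feige, with the low stretch trees of Abraham and Neiman.

\begin{theorem}[\cite{Rac08,AF09,AN19}]\label{thm:packing}
Given a connected graph with at most $n$ nodes and positive edge costs, one can sample in polynomial time a spanning tree in which every edge $e$ has expected load at most $\alpha\, c(e)$, where $\alpha=O(\log n\log\log n)$.
\end{theorem}

For every $U\subseteq V$ with $|U|\le f$, apply this theorem to each component of $G-U$. Call the resulting spanning forest $T_U$ the \emph{host} of $U$, and root each of its trees. For $a\in T_U$, let $K_{U,a}$ be the set of vertices below $a$. For a pair $(s,t)$ that avoids $U$, its \emph{host path} is the $s$--$t$ path in $T_U$, which exists by~\eqref{eq:connected}.

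For a set $Y$ of edges of $G-U$, let $S_U(Y)$ be the symmetric difference of the sets $K_{U,a}$ over all $a\in Y\cap T_U$, and define
$$\varphi_U(Y):=Y\sd\delta_U(S_U(Y)).$$
Thus $\varphi_U(Y)$ is a set of edges whose addition or removal turns $Y$ into a cut. Finally, for any $\err\subseteq E$, define
$$\widehat c_U(\err):=\sum_{e\in\err\cap E(G-U)}\bigl(c(e)+\load_{T_U}(e)\bigr).$$
If $\err$ does not depend on the hosts, then $\mathbb E[\widehat c_U(\err)]\le(\alpha+1)c(\err)$.

\begin{lemma}\label{lem:host}
Let $Y,Y'$ be sets of edges of $G-U$, and let $(s,t)$ be a pair that avoids $U$.
\begin{enumerate}
\item[(a)] $S_U(Y)$ splits the pair if and only if its host path has an odd number of edges in $Y$.
\item[(b)] $\varphi_U(Y\sd Y')=\varphi_U(Y)\sd\varphi_U(Y')$.
\item[(c)] Suppose that $\delta_U(Z)\sd Y\subseteq\err$. Then $c(\varphi_U(Y))\le\widehat c_U(\err)$. If in addition $Z$ splits the pair, then its host path has an odd number of edges in $Y$ or contains an edge of $\err$.
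\end{enumerate}
\end{lemma}
\begin{proof}
The only host edge in $\delta_U(K_{U,a})$ is $a$. Hence $\delta_U(S_U(Y))\cap T_U=Y\cap T_U$, which gives (a). Both $S_U$ and $\delta_U$ commute with symmetric difference, which gives (b).

For (c), note that $\varphi_U(\delta_U(Z))$ is a cut of $G-U$ that contains no host edge. Since $T_U$ spans every component of $G-U$, this cut is empty. Setting $Y''=\delta_U(Z)\sd Y$ and applying (b), we get $\varphi_U(Y)=\varphi_U(Y'')$. The latter set is contained in the union of $Y''$ and the fundamental cuts of the edges in $Y''\cap T_U$, so its cost is at most $\widehat c_U(\err)$. If $Z$ splits the pair, then the host path has an odd number of edges in $\delta_U(Z)=Y\sd Y''$. If none of its edges is in $Y''\subseteq\err$, then an odd number are in $Y$.
\end{proof}

\subsection{The Algorithm and the State Graph}

For pairwise disjoint sets $C,L,Q\subseteq V$, each of size at most $f$, fix a set $M(C,L,Q)$ that minimizes $c(\delta_C(M))$ subject to
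$$L\subseteq M\subseteq V\setminus(C\cup Q).$$
This is one minimum cut computation. We take $M(\emptyset,\emptyset,\emptyset)=\emptyset$.

\begin{definition}[States]
A \emph{state} is a triple $\sigma=(U,C,M)$ with $U\subseteq C$, $|C|\le f$, and $M=M(C,L,Q)$ for some $L,Q$. Its \emph{free edges} are $F(\sigma):=E(C\setminus U,M)$. The states with a given $U$ form \emph{layer} $U$. The \emph{root} is the state $(\emptyset,\emptyset,\emptyset)$.
\end{definition}

The \emph{state graph} is a directed graph on the states and some additional leaves. Each arc \emph{buys} a set of edges of $G$, and the cost of the arc is the cost of that set. Each leaf \emph{serves} some pairs.
\begin{itemize}
\item \textbf{(Moves)} For any two states $\sigma,\sigma'$ in layer $U$, there is an arc $\sigma\to\sigma'$ that buys $\varphi_U(F(\sigma)\sd F(\sigma'))$.
\item \textbf{(Descents)} For $U\subsetneq U'\subseteq C$, there is an arc $(U,C,M)\to(U',C,M)$ that buys nothing.
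\item \textbf{(Move leaves)} For each move from $\sigma=(U,C,M)$ to $\sigma'=(U,C',M')$, there is an arc from $\sigma$ to a new leaf. It buys the same edges as the move. The leaf serves each pair that avoids $C\cup C'$ and whose host path in $T_U$ has an odd number of edges in $F(\sigma)\sd F(\sigma')$.
\item \textbf{(Cut leaves)} For each $U$ with $|U|\le f$ and each $a\in T_U$, there is an arc from the root to a new leaf that buys $\delta_U(K_{U,a})$. The leaf serves each pair that avoids $U$ and whose host path in $T_U$ contains $a$.
\end{itemize}
The state graph has $n^{O(k)}$ nodes. A \emph{plan} is a set of arcs that contains, for every pair, a directed path from the root to a leaf serving that pair. Its cost is the sum of its arc costs. The algorithm is now short.

\begin{center}
\fbox{\begin{minipage}{0.9\linewidth}
\textbf{Algorithm 1: $k$-Route Cut via Host Forests}
\begin{enumerate}
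\item Sample the hosts $T_U$ and build the state graph.
\item Find an approximately cheapest plan, using Lemma~\ref{lem:round} below.
\item Return the set $X$ of all edges bought by arcs of the plan.
\end{enumerate}
\end{minipage}}
\end{center}

A plan always exists, since each pair is served by a cut leaf with $U=\emptyset$. Clearly $c(X)$ is at most the cost of the plan.

\begin{theorem}\label{thm:feasible}
The edges bought by any plan form a feasible set.
\end{theorem}
\begin{proof}
Let $X$ be the set of bought edges. A \emph{certificate} for a state $\sigma=(U,C,M)$ is a set $D\subseteq V\setminus U$ with $\delta_U(D)\sd F(\sigma)\subseteq X$. We first show that every state reachable from the root in the plan has a certificate. The root has certificate $\emptyset$. After a descent to layer $U'$, the set $D\setminus U'$ is a certificate, because both $\delta_U(D)$ and $F(\sigma)$ are simply restricted to $G-U'$. After a move from $\sigma$ to $\sigma'$, write $F=F(\sigma)$ and $F'=F(\sigma')$, and let $D'=D\sd S_U(F\sd F')$. Then
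\begin{equation}\label{eq:telescope}
\delta_U(D')\sd F'=\bigl(\delta_U(D)\sd F\bigr)\sd\varphi_U(F\sd F')\subseteq X,
\end{equation}
so $D'$ is a certificate for $\sigma'$.

Next, suppose that a certificate $D$ for $(U,C,M)$ splits a pair $(s,t)$ that avoids $C$. An $s$--$t$ path in $G\setminus X$ that avoids $C$ lies in $G-U$, so it has an edge in $\delta_U(D)\setminus X$. Such an edge is free and therefore has an endpoint in $C$, a contradiction. Hence $C$ meets every $s$--$t$ path in $G\setminus X$.

Now consider any pair and a reachable leaf that serves it. If this is a cut leaf, then $K_{U,a}$ splits the pair and $\delta_U(K_{U,a})\subseteq X$, so $U$ is the required separator. If it is the leaf of a move $\sigma\to\sigma'$, then $\sigma$ has a certificate $D$. The leaf arc buys the same edges as the move, so~\eqref{eq:telescope} gives a certificate $D'$ for $\sigma'$. By Lemma~\ref{lem:host}(a), $D\sd D'$ splits the pair. Thus one of $D,D'$ splits it, and the previous paragraph applies.
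\end{proof}

\subsection{Finding a Cheap Plan}

We use two standard results.

\begin{theorem}[\cite{FRT04,Gup01}]\label{thm:frt}
Given a pseudometric on $N$ points, one can sample in polynomial time a tree on the same points, with each edge as long as the distance between its endpoints, in which every distance is stretched by $O(\log N)$ in expectation.
\end{theorem}

In the \emph{group Steiner problem} on a rooted tree with edge costs, we are given $r$ sets of nodes. We must find a cheapest subtree that contains the root and meets every set.

\begin{theorem}[\cite{GKR00,AAABN06}]\label{thm:gst}
On trees with $N$ nodes, the group Steiner problem has a randomized polynomial time $O(\log N\log r)$-approximation. If the sets arrive online, it has a randomized $O(\log^2N\log r)$-competitive algorithm.
\end{theorem}

\begin{lemma}\label{lem:round}
For any fixed choice of hosts, in time $n^{O(k^2)}$ we can find a plan whose expected cost is $O(k^3\log^2n\log r)$ times that of a cheapest plan.
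\end{lemma}
\begin{proof}
By Lemma~\ref{lem:host}(b), a move $\sigma\to\sigma'$ in layer $U$ costs $c\bigl(\varphi_U(F(\sigma))\sd\varphi_U(F(\sigma'))\bigr)$. This is a weighted Hamming distance, so move costs form a pseudometric on each layer. Use Theorem~\ref{thm:frt} to sample a tree $\tau_U$ on layer $U$, with expected stretch $O(k\log n)$.

For a state $\sigma$ in layer $U$, define a tree $\tee(\sigma)$ recursively. Start with a copy of $\tau_U$ rooted at $\sigma$. To each node $\sigma'$ of this copy, attach copies of all leaves of $\sigma'$ by edges of the corresponding costs. Also, for each descent $\sigma'\to\sigma''$, attach a fresh copy of $\tee(\sigma'')$ by an edge of cost zero. Descents enlarge $U$, so the recursion has at most $k$ levels. Hence $\tee:=\tee(\text{root})$ has $n^{O(k^2)}$ nodes. The group of a pair consists of all copies of leaves that serve it.

Every edge of $\tee$, directed away from the root, is a copy of an arc of the same cost. So a group Steiner solution gives a plan of no greater cost. Conversely, a cheapest plan may be taken to be an arborescence, and we map it into $\tee$ from the root down. A move maps to the path between its endpoints in the current copy of $\tau_U$. A descent or leaf arc maps to the corresponding attached edge. The image is a group Steiner solution whose expected cost is $O(k\log n)$ times the cost of the plan. Theorem~\ref{thm:gst} loses a further factor of $O(k^2\log n\log r)$.
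\end{proof}

\section{Analysis of Cost}\label{sec:cost}

It remains to show that a cheap plan exists. The objects in this section are used only in the analysis. Until Section~\ref{sec:wrap}, none of them depends on the hosts.

\subsection{Decomposing an Optimal Solution into Chains}

\begin{definition}[Chains]
A \emph{chain} is a sequence of partitions $(A_j,C_j,B_j)$ of $V$, for $0\le j\le p+1$, with parts allowed to be empty, such that
$$B_0=A_{p+1}=V,\qquad A_j\subseteq A_{j+1},\qquad B_j\supseteq B_{j+1},\qquad |C_j|\le f.$$
Its \emph{bills} are the sets $Y_j:=E(A_j,B_j)$, and its \emph{weight} is $c(\bigcup_jY_j)$. It \emph{covers} a pair if the pair avoids every $C_j$ and is split by some $A_j$.
\end{definition}

We think of $j$ as time. Each vertex travels from $B$ to $A$, possibly passing through $C$, and never moves back.

We need the Gomory--Hu theorem in the following general form.

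\begin{theorem}[\cite{GR95}]\label{thm:gh}
Let $g$ be a symmetric submodular function on the subsets of a finite set $R$. There is a laminar family of subsets of $R$ that contains, for any distinct $s,t\in R$, a set minimizing $g$ among all sets that split $(s,t)$.
\end{theorem}

The next proof combines the sampling of~\cite{CK12} with standard uncrossing of vertex separators (compare~\cite{CQ21}).

\begin{lemma}\label{lem:chains}
There is a family of chains that covers all pairs and has total weight $O(k^2\log^2r)\cdot\OPT$.
\end{lemma}
\begin{proof}
Fix an optimal solution $X^*$. For each pair, fix a separator of size at most $f$ in $G\setminus X^*$ that avoids the pair. Call a set $R$ of terminals \emph{good} for the pair if it contains both of its vertices and no vertex of its separator. If we put each terminal in $R$ independently with probability $1/k$, then $R$ is good with probability at least $k^{-2}(1-1/k)^{k-1}\ge1/(ek^2)$. By a union bound, there are $O(k^2\log r)$ sets such that every pair has a good one. It therefore suffices to fix $R$ and cover the pairs for which it is good by chains of total weight $O(\log r)\cdot\OPT$.

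A \emph{labeling} for $P\subseteq R$ is a map $x:V\to\{-1,0,1\}$ that equals $1$ on $P$, equals $-1$ on $R\setminus P$, and satisfies $|x(u)-x(v)|\le1$ on every edge $uv$ of $G\setminus X^*$. Labelings exist because terminals are pairwise nonadjacent. Let $g(P)$ be the least number of zeros in a labeling for $P$.

If $x,x'$ are labelings for $P,P'$, then their pointwise minimum and maximum are labelings for $P\cap P'$ and $P\cup P'$, with the same total number of zeros. Also, $-x$ is a labeling for $R\setminus P$. So $g$ is symmetric and submodular, and each $P$ has a pointwise least optimal labeling $x_P$. Moreover, if $P\subseteq P'$ and $x'$ is any optimal labeling for $P'$, then $\min(x_P,x')$ is optimal for $P$, and hence $x_P\le x'$. In particular,
\begin{equation}\label{eq:nested}
x_P\le x_{P'}\ \text{ if }P\subseteq P',\qquad\text{and}\qquad x_P\le-x_{P'}\ \text{ if }P\cap P'=\emptyset.
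\end{equation}

Apply Theorem~\ref{thm:gh}, and let $\mathcal L$ consist of the nonempty sets $P$ in the laminar family with $g(P)\le f$. Every pair for which $R$ is good is split by a member of $\mathcal L$. Link each set of $\mathcal L$ to one largest child, if it has children. This partitions $\mathcal L$ into sequences $P_1\subset\dots\subset P_p$. Call $P_p$ the \emph{top} of its sequence.

For each sequence, let $A_j,C_j,B_j$ be the sets on which $x_{P_j}$ equals $1,0,-1$, and add the two trivial partitions at the ends. By~\eqref{eq:nested} this is a chain. Its separators avoid $R$, so these chains cover the required pairs.

Every edge in a bill of this chain belongs to $X^*$ and has an endpoint $u$ with $x_{P_p}(u)=1$. For a fixed $u$, the tops $P$ with $x_P(u)=1$ pairwise intersect by~\eqref{eq:nested}, so they are nested. A top that lies inside another set of $\mathcal L$ has a sibling at least as large, so it has at most half the size of its parent. There are thus at most $1+\log_2|R|$ such tops. Hence each edge of $X^*$ contributes to the weight of $O(\log r)$ chains.
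\end{proof}

For the next two subsections, fix a chain of weight $w$. For each vertex, the times at which it lies in $C_j$ form an interval. The same holds for the times at which an edge lies in $Y_j$. Therefore
\begin{equation}\label{eq:variation}
\sum_{t=0}^{p}c(Y_t\sd Y_{t+1})\le2w.
\end{equation}

\subsection{Assigning Hosts to Separators}

We give each time $1\le j\le p$ a layer $U_j$, an earlier time $\pi(j)$, and a later time $\nu(j)$. Set $U_0=\emptyset$, and define in order of increasing $j$
\begin{align*}
\pi(j)&:=\max\{i<j : U_i\subseteq C_j\},\\
U_j&:=C_{\pi(j)}\cap C_j,\\
\nu(j)&:=\min\{i>j : (C_j\setminus U_j)\cap C_i=\emptyset\}.
\end{align*}
These exist because $U_0=C_{p+1}=\emptyset$. We call $\pi(j)$ the \emph{parent} of $j$. The definitions imply
\begin{equation}\label{eq:layers}
U_{\pi(j)}\subseteq U_j\subseteq C_{\pi(j)}\qquad\text{and}\qquad C_j\setminus U_j\subseteq B_{\pi(j)}\cap A_{\nu(j)}.
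\end{equation}
Define the \emph{local change} at time $j$ as
$$\gamma_j:=c(Y_{\pi(j)}\sd Y_j)+c(Y_j\sd Y_{\nu(j)}).$$

\begin{lemma}\label{lem:overlap}
Every time is the parent of at most $k$ times, and $\sum_{j=1}^p\gamma_j\le4k^2w$.
\end{lemma}
\begin{proof}
Fix $t$ with $0\le t\le p$. We first claim that at most $k$ times $j$ satisfy $\pi(j)\le t<j$. Let $j<j'$ be two of them. Since $\pi(j')<j<j'$, the maximality of $\pi(j')$ gives a vertex $v\in U_j\setminus C_{j'}$. This vertex lies in both $C_{\pi(j)}$ and $C_j$, and so also in $C_t$. The interval property gives $C_t\cap C_{j'}\subseteq C_t\cap C_j$, and $v$ shows that the inclusion is strict. A strictly decreasing sequence of subsets of $C_t$ has at most $f+1=k$ terms, which proves the claim. In particular, $t$ is the parent of at most $k$ times.

Next we claim that at most $k^2$ times $j$ satisfy $j\le t<\nu(j)$. If $j\ne t$ is such a time, then some $v\in C_j\setminus U_j$ lies in $C_t$. Let $b\ge1$ be the first time with $v\in C_b$. Since $v\in C_j\setminus C_{\pi(j)}$, we have $\pi(j)\le b-1<j$. By the first claim, each $v\in C_t$ accounts for at most $k$ times $j$. The total is at most $1+fk\le k^2$.

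By the triangle inequality, $\gamma_j\le\sum_{t=\pi(j)}^{\nu(j)-1}c(Y_t\sd Y_{t+1})$. Each $t$ appears in at most $k+k^2\le2k^2$ of these sums, so~\eqref{eq:variation} completes the proof.
\end{proof}

\subsection{Approximating Separations by States}

For $1\le j\le p$, define
$$M_j:=M\bigl(C_j,\ C_{\pi(j)}\setminus C_j,\ C_{\nu(j)}\setminus C_j\bigr).$$
This is legitimate because the second argument lies in $A_j$ and the third lies in $B_j$. Set $M_0=\emptyset$. The following lemma is the heart of the analysis. It says that the state built from $M_j$ behaves like the true separation at time $j$, up to an error paid for by the local change.

\begin{lemma}\label{lem:repair}
For each $1\le j\le p$, there are sets $D_j\subseteq V\setminus C_j$ and $\err_j\subseteq E$ such that:
\begin{enumerate}
\item[(a)] $c(\err_j)\le3\gamma_j$;
\item[(b)] $\err_j$ contains $\delta_{C_j}(D_j\sd A_j)$ and $Y_{\pi(j)}\sd Y_j$;
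\item[(c)] whenever $U_j\subseteq U\subseteq C_j$, the state $\sigma=(U,C_j,M_j)$ satisfies $\delta_U(D_j)\sd F(\sigma)\sd Y_j\subseteq\err_j$.
\end{enumerate}
\end{lemma}
\begin{proof}
Abbreviate $\pi=\pi(j)$, $\nu=\nu(j)$, $C=C_j$, and $M=M_j$. Let
$$L=C_\pi\setminus C,\qquad Z^-=A_j\cap B_\pi,\qquad Z^+=B_j\cap A_\nu,\qquad Q=C_\nu\setminus C.$$
Then $A_j$ is partitioned into $A_\pi,L,Z^-$, and $B_j$ is partitioned into $Z^+,Q,B_\nu$. Recall that $M$ contains $L$ and avoids $Q$. We let $D_j$ agree with $M$ on the four middle parts and with $A_j$ on the two outer parts:
$$D_j:=A_\pi\cup L\cup(M\cap Z^-)\cup(M\cap Z^+).$$
Then $D_j\sd A_j=J^-\cup J^+$, where $J^-=Z^-\setminus M$ and $J^+=Z^+\cap M$. Define
$$\err_j:=\delta_C(J^-)\cup\delta_C(J^+)\cup(Y_\pi\sd Y_j)\cup(Y_j\sd Y_\nu).$$
Part (b) is immediate.

For (a), we first bound $c(\delta_C(J^+))$. Let $O=E(Z^+,A_j\cup B_\nu)$. An edge from $Z^+$ to $A_j$ lies in $Y_j\setminus Y_\nu$, and an edge from $Z^+$ to $B_\nu$ lies in $Y_\nu\setminus Y_j$. Hence $O\subseteq Y_j\sd Y_\nu$. Let $I=E(J^+,(Z^+\setminus M)\cup Q)$. Then
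$$I\subseteq\delta_C(M)\qquad\text{and}\qquad\delta_C(J^+)\subseteq I\cup O.$$
The set $M\setminus J^+$ still contains $L$ and avoids $Q$, so it is a competitor to $M$. It is contained in $A_j\cup B_\nu$, so all of its edges to $J^+$ are in $O$. Its other boundary edges in $G-C$ are in $\delta_C(M)\setminus I$. The optimality of $M$ therefore gives
$$c(\delta_C(M))\le c(\delta_C(M\setminus J^+))\le c(\delta_C(M))-c(I)+c(O).$$
So $c(I)\le c(O)$, and $c(\delta_C(J^+))\le2c(Y_j\sd Y_\nu)$.

The complement of $M$ in $V\setminus C$ is a minimum cut with the roles of $L$ and $Q$ exchanged. The same argument with time reversed thus gives $c(\delta_C(J^-))\le2c(Y_\pi\sd Y_j)$. Together these bounds prove (a).

For (c), the set $\delta_U(D_j)$ is the disjoint union of $E(C\setminus U,D_j)$ and $\delta_C(D_j)$. Since $F(\sigma)=E(C\setminus U,M)$ and $Y_j=\delta_C(A_j)$, we have
$$\delta_U(D_j)\sd F(\sigma)\sd Y_j=E(C\setminus U,\,D_j\sd M)\ \sd\ \delta_C(D_j\sd A_j).$$
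The last set lies in $\err_j$ by (b). For the other, we have $D_j\sd M\subseteq A_\pi\cup B_\nu$, while $C\setminus U\subseteq B_\pi\cap A_\nu$ by~\eqref{eq:layers}. So each edge of $E(C\setminus U,D_j\sd M)$ lies in $Y_\pi\cup Y_\nu$. It has an endpoint in $C$, so it is not in $Y_j$. Hence it lies in $\err_j$.
\end{proof}

We also set $D_0=\err_0=\emptyset$. Then part (c) holds trivially for $j=0$.

\subsection{From Chains to a Plan}\label{sec:wrap}

\begin{lemma}\label{lem:chainplan}
For a chain of weight $w$, there is a set of arcs that reaches, from the root, a leaf serving each pair covered by the chain. Its expected cost over the choice of hosts is $O(\alpha k^3w)$.
\end{lemma}
\begin{proof}
Let $\sigma_j=(U_j,C_j,M_j)$, so that $\sigma_0$ is the root. For each $1\le j\le p$, write $i=\pi(j)$ and $\sigma'_j=(U_j,C_i,M_i)$. We include the following arcs:
\begin{enumerate}
\item the descent $\sigma_i\to\sigma'_j$ if $U_i\ne U_j$, which exists by~\eqref{eq:layers};
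\item the move $\sigma'_j\to\sigma_j$ and the arc to its move leaf;
\item the arcs to the cut leaves $(U_j,a)$, for all $a\in T_{U_j}\cap(\err_i\cup\err_j)$;
\item the arcs to the cut leaves $(C_j,a)$, for all $a\in T_{C_j}\cap\err_j$.
\end{enumerate}
By induction on $j$, all of these arcs are reachable from the root.

Apply Lemma~\ref{lem:repair}(c) at times $i$ and $j$, both with $U=U_j$, and take the symmetric difference. Since $Y_i\sd Y_j\subseteq\err_j$, we get
\begin{equation}\label{eq:step}
\delta_{U_j}(D_i\sd D_j)\sd\bigl(F(\sigma'_j)\sd F(\sigma_j)\bigr)\subseteq\err_i\cup\err_j.
\end{equation}

\paragraph{Cost.}
By~\eqref{eq:step} and Lemma~\ref{lem:host}(c), each arc in item 2 costs at most $\widehat c_{U_j}(\err_i\cup\err_j)$. The arcs in item 3 together cost at most the same amount, and those in item 4 cost at most $\widehat c_{C_j}(\err_j)$. The error sets do not depend on the hosts. So the expected cost for time $j$ is $O(\alpha)\cdot(c(\err_{\pi(j)})+c(\err_j))$. By Lemmas~\ref{lem:overlap} and~\ref{lem:repair}(a), the total is
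$$O(\alpha)\cdot(k+1)\sum_{j=1}^p3\gamma_j=O(\alpha k^3w).$$

\paragraph{Service.}
Consider a pair covered by the chain. It avoids all the separators and is split by some $A_h$, where necessarily $1\le h\le p$. Hence it is split by $D_h\sd A_h$ or by $D_h$.

In the first case, its host path in $T_{C_h}$ contains an edge of $\delta_{C_h}(D_h\sd A_h)\subseteq\err_h$. So it is served by a leaf from item 4.

In the second case, follow parents from $h$ back to $0$. Since $D_0=\emptyset$ does not split the pair, we pass some time $j$ at which $D_{\pi(j)}\sd D_j$ splits it. By~\eqref{eq:step} and Lemma~\ref{lem:host}(c), its host path in $T_{U_j}$ has an odd number of edges in $F(\sigma'_j)\sd F(\sigma_j)$, or else contains an edge of $\err_{\pi(j)}\cup\err_j$. So it is served by the move leaf in item 2 or by a leaf from item 3.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The output of Algorithm~1 is feasible by Theorem~\ref{thm:feasible}. Apply Lemma~\ref{lem:chainplan} to every chain from Lemma~\ref{lem:chains}, and take the union of the arcs. This is a plan of expected cost
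$$O(\alpha k^5\log^2r)\cdot\OPT.$$
Lemma~\ref{lem:round} gives the running time and loses a factor of $O(k^3\log^2n\log r)$. Substituting $\alpha=O(\log n\log\log n)$ gives the claimed ratio.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:online}]
The subdivision, the hosts, the state graph, and the tree $\tee$ from Lemma~\ref{lem:round} do not depend on the pairs, so we build them in advance. When a new pair arrives, we ignore it if it has fewer than $k$ disjoint paths in $G$. Otherwise we pass its group to the online algorithm of Theorem~\ref{thm:gst}, and delete all edges bought by the arcs that it selects. Feasibility holds at all times by Theorem~\ref{thm:feasible}.

The final set of pairs is independent of our random choices. So, as above, its optimal group Steiner cost in $\tee$ is $O(\alpha k^6\log n\log^2r)\cdot\OPT$ in expectation. The online algorithm loses a further factor of $O(k^4\log^2n\log r)$, and there are at most $n^2$ distinct pairs.
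\end{proof}

\section{Future Directions: Larger Thresholds}\label{sec:future}

We have not tried to optimize the exponents in Theorem~\ref{thm:main}. Its more serious limitation is that the running time is polynomial only for fixed $k$.

\begin{question}
Does vertex-connectivity $k$-route cut have a $k^{O(1)}\log^{O(1)}n$-approximation running in time $g(k)\cdot n^{O(1)}$ for some function $g$?
\end{question}

\paragraph{Sharing Hosts.}
In~\cite{BDKW25}, a single packing of $2f+1$ forests provides a host for every set of $f$ edge faults. We sample a separate host for each vertex set $U$. A small family of hosts that works for all $U$ would be a step toward this question, although one would also have to avoid listing all the states.

\paragraph{Deleting Vertices.}
One may also place the deletion costs on vertices, as in the node multicut problems of~\cite{GSS15}. Our analysis does not cover that setting, because Theorem~\ref{thm:packing} concerns edge cuts.

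\end{document}
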